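\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\sr}{\mathcal{SR}}
\newcommand{\stx}{\mathscr{S}}
\newcommand{\OO}{\Omega}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\ord}{\mathrm{ord}}

\title{\bf A short proof of the classification of singularities\\ of slice regular functions over real alternative $^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

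\maketitle

\begin{abstract}
Ghiloni, Perotti and Stoppato classified the singularities of \emph{slice regular functions} over a real alternative $^*$-algebra by means of \emph{spherical Laurent expansions}. We give a short, self-contained proof of their classification, in its full generality, and of the expansion on which it rests. The quadratic polynomial $\Delta$ that vanishes on the singular sphere is taken as a new variable. The stem function then has the form $zU(\Delta(z))+V(\Delta(z))$, and the spherical Laurent expansion becomes the ordinary Laurent expansion of the pair $(U,V)$. The only analytic tools needed are Laurent's theorem and Riemann's theorem on removable singularities.
\end{abstract}


\section{Introduction}

An isolated singularity of a holomorphic function is removable, a pole or essential, and one can tell which either from the Laurent series or from the growth of the function. It is natural to ask for the same two descriptions when the complex field is replaced by a larger algebra.

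Slice regular functions were introduced over the quaternions $\hh$ by Gentili and Struppa~\cite{GS}, and over a real alternative $^*$-algebra $A$ by Ghiloni and Perotti~\cite{GP}. Such a function $f$ is induced by a holomorphic \emph{stem function} $F$ with values in $A\otimes\cc$. A nonreal singularity $y$ of $f$ comes with a whole \emph{sphere} $\s_y$ of singularities, on which a real quadratic polynomial $\Delta$ vanishes. Stoppato classified the singularities over $\hh$ in~\cite{Ssing}, and series in powers of $\Delta$ were studied in~\cite{Sseries,GPseries}. The general classification is the main result of Ghiloni, Perotti and Stoppato in~\cite[Theorem~9.4]{GPS}; it is recalled and refined over division algebras in~\cite[\S6]{GPSdiv}.

The proof in~\cite{GPS} has three stages. It first develops a convergence theory for two kinds of series of slice functions (\S\S3, 4, 6). It then obtains the spherical Laurent expansion by expanding the Cauchy kernel and estimating the remainders on Cassini ovals (\S7). Finally, it compares this expansion with the Laurent expansions at $y$ and at the conjugate point through binomial transition formulae (\S8).

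We replace these stages with one step of linear interpolation. For $t\in\cc$, let $w\mapsto wU(t)+V(t)$ be the affine function that agrees with $F$ at the two roots of $\Delta(z)=t$. Then $U$ and $V$ are holomorphic and
\[
F(z)=zU(\Delta(z))+V(\Delta(z)).
\]
The spherical coefficients of $f$ are the Laurent coefficients of $U$ and $V$. As $t\to0$ the two roots stay apart, so $(U,V)$ grows no faster than $F$. Thus the two expansions can be compared through boundedness alone, and no transition formula is needed.

The theorems proved here are those of~\cite{GPS}, and the complex-analytic device is classical. Series in powers of a polynomial go back to Jacobi~\cite{J}, and their Laurent version is treated by L\'opez and Temme~\cite{LT}. Using the polynomial as a new variable, with the coefficient functions found by interpolation on its fibres, is the basis of Nevanlinna's multicentric calculus~\cite{N}; see also~\cite{AJLV}. Two recent works on $\hh$ are close to ours. Hu and Luan~\cite[Lemma~2.3 and Remark~2.9]{HL} identify functions that have only poles with meromorphic stem functions. They transfer bounds from one slice to the stem function, as we do in Proposition~\ref{prop:key}. Altavilla~\cite[\S5]{A}, in building a residue calculus, derives a spherical Laurent expansion and expresses its coefficients through residues and divided differences. Our contribution is the observation that the change of variable $t=\Delta(z)$ yields at once the expansion and the whole classification, essential singularities included, over every algebra considered in~\cite{GPS}.

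Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:types} defines the order at a point. In Section~\ref{sec:spherical} we change variable and obtain the spherical expansion, which defines the order at a sphere. The two orders are compared in Section~\ref{sec:relation}, and the classification is read off in Section~\ref{sec:classification}.


\section{Assumptions and preliminaries}\label{sec:prelim}

The two assumptions below amount to Assumptions (A)--(F) of~\cite{GPS}.

\vspace{.5em}

{\bf Assumption (A).} \emph{$A$ is a finite-dimensional real alternative algebra with unit $1\neq0$. It carries a real linear involution $x\mapsto x^c$ that fixes $\rr=\rr1$ and reverses products. The set $\s_A:=\{J\in A\,|\,J+J^c=0,\ JJ^c=1\}$ is not empty.}

\vspace{.5em}

If $J\in\s_A$, then $J^2=-1$ and $\cc_J:=\rr+\rr J$ is a copy of $\cc$. Alternativity gives $J(Ja)=-a$ for all $a\in A$, so left multiplication makes $A$ a vector space over $\cc_J$. The union $Q_A$ of the planes $\cc_J$ is the \emph{quadratic cone}.

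\vspace{.5em}

{\bf Assumption (B).} \emph{$A$ has a norm such that $\|x\|^2=xx^c$ for all $x\in Q_A$.}

\vspace{.5em}

In particular, $\s_A$ is compact. Since the dimension is finite, there is a constant $C$ with $\|ab\|\leq C\|a\|\|b\|$ for all $a,b\in A$.

Let $A_\cc:=A+iA\supseteq\cc$ be the complexification of $A$, with conjugation $\overline{a+ib}:=a-ib$. For $J\in\s_A$, define $\phi_J:A_\cc\to A$ by $\phi_J(a+ib):=a+Jb$. The identity $J(Jb)=-b$ gives
\begin{equation}\label{eq:linear}
\phi_J(zX)=\phi_J(z)\,\phi_J(X)\qquad(z\in\cc,\ X\in A_\cc).
\end{equation}
A point $x=\phi_J(z)$ of $Q_A$ determines $z\in\cc$ up to conjugation, because $x+x^c=z+\bar z$ and $xx^c=|z|^2$. If $z\notin\rr$, it determines $(J,z)$ up to the exchange with $(-J,\bar z)$.

A subset of $Q_A$ is \emph{circular} if it has the form $\OO=\OO_D:=\bigcup_J\phi_J(D)$ for a conjugation-invariant set $D\subseteq\cc$. Its \emph{slices} are $\OO_J:=\OO\cap\cc_J=\phi_J(D)$. The map $\Phi:\s_A\times\cc\to Q_A$, $(J,z)\mapsto\phi_J(z)$, is continuous, surjective and proper, hence a quotient map. Since $\Phi^{-1}(\OO_D)=\s_A\times D$, the set $\OO_D$ is open in $Q_A$ exactly when $D$ is open.

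\begin{definition}[\cite{GP}]
Let $D\subseteq\cc$ be open and conjugation-invariant. A map $F:D\to A_\cc$ is a \emph{stem function} if $F(\bar z)=\overline{F(z)}$. It \emph{induces} a well-defined function $f:\OO_D\to A$ by
\[
f(\phi_J(z)):=\phi_J(F(z))\qquad(J\in\s_A,\ z\in D).
\]
If $F$ is holomorphic, $f$ is called \emph{slice regular}, and we write $f\in\sr(\OO_D)$.
\end{definition}

A slice regular $f$ is continuous, because $f\circ\Phi$ is. By~\eqref{eq:linear}, its restriction to a slice $\OO_J$ is holomorphic as a map into the $\cc_J$-vector space $A$. Also by~\eqref{eq:linear}, if $p$ is a real polynomial, then $pF$ induces $x\mapsto p(x)f(x)$. Finally, one slice determines $F$. Indeed, if $x=\phi_J(z)$ and $F(z)=a+ib$, then $f(x)=a+Jb$ and $f(x^c)=a-Jb$, so
\begin{equation}\label{eq:recover}
2F(z)=\big(f(x)+f(x^c)\big)-i\,J\big(f(x)-f(x^c)\big).
\end{equation}

We use the theorems of Laurent and Riemann for a holomorphic map $h$ from an annulus $\rho_1<|z-p|<\rho_2$ to a finite-dimensional complex normed space. They follow from the scalar case by taking coordinates.
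\begin{itemize}
\item[(L)] The map $h$ is the sum of a unique series $\sum_{n\in\zz}(z-p)^nh_n$, and $\sum_n\rho^n\|h_n\|<\infty$ for all $\rho\in(\rho_1,\rho_2)$. If $h$ is holomorphic in the disc $|z-p|<\rho_2$, this is its Taylor series.
\item[(R)] If $\rho_1=0$ and $k\in\nn=\{0,1,\dots\}$, then $(z-p)^kh(z)$ is bounded near $p$ if and only if $h_n=0$ for all $n<-k$. In that case it extends holomorphically to $p$, with value $h_{-k}$.
\end{itemize}
If $p$ is real and $h$ is a stem function, then uniqueness in (L) gives $h_n=\overline{h_n}$, that is, $h_n\in A$.


\section{Singularities at a point}\label{sec:types}

From now on we fix $J\in\s_A$, $\zeta=\alpha+i\beta\in\cc$ and $y=\phi_J(\zeta)$. We set
\[
\s_y:=\alpha+\beta\,\s_A,\qquad\Delta(z):=(z-\alpha)^2+\beta^2,\qquad\Delta_y(x):=(x-\alpha)^2+\beta^2
\]
for $z\in\cc$ and $x\in Q_A$. For each $I\in\s_A$, the compact set $\s_y$ meets $\cc_I$ in $\{w,w^c\}$, where $w=\phi_I(\zeta)$, and $\Delta_y(x)=(x-w)(x-w^c)$ on $\cc_I$.

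Except in Lemma~\ref{lem:fold} and Theorem~\ref{thm:expansion}, we work in the following setting:
\begin{center}
\emph{$\tO=\OO_{\widetilde D}$ is a circular open set containing $y$, $\ \OO:=\tO\setminus\s_y$, and $f\in\sr(\OO)$ is induced by $F$.}
\end{center}
If $w\in\s_y\cap\cc_I$, then (L) gives an expansion
\begin{equation}\label{eq:laurent}
f(x)=\sum_{n\in\zz}(x-w)^na_n(w),\qquad a_n(w)\in A,
\end{equation}
for $x\in\OO_I$ near $w$. When $w$ is real, the $a_n(w)$ do not depend on $I$: they are the Laurent coefficients of $F$ at $w$, as one sees by applying $\phi_I$.

\begin{definition}
The \emph{order} $\ord_f(w)$ is the least $k\in\nn$ such that $a_n(w)=0$ for all $n<-k$, or $+\infty$ if there is no such $k$. The point $w$ is a \emph{pole} if its order is finite, and an \emph{essential singularity} otherwise. It is \emph{removable} if $f$ has a slice regular extension to a circular open set containing $w$.
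\end{definition}

A circular set that contains $w$ contains $\s_y$. Hence each point of $\s_y$ is removable if and only if $f$ extends to an element of $\sr(\tO)$.

\begin{remark}
This agrees with~\cite[Definition~5.1]{GPS}. The terms of the series used there are the functions $(x-w)^{\bullet n}\cdot a_n$ induced by $z\mapsto(z-w)^na_n$, computed in $A_\cc$. Formula~\eqref{eq:linear} for $\phi_I$ remains true for $z\in\cc_I+i\,\cc_I$, as one checks on the basis $1,i,I,iI$. So those terms restrict on $\cc_I$ to the terms of~\eqref{eq:laurent}.
\end{remark}


\section{Spherical Laurent expansions}\label{sec:spherical}

Let $0\leq r_1<r_2\leq+\infty$, and let $W\subseteq\cc$ be either the annulus $r_1^2<|t|<r_2^2$ or the disc $|t|<r_2^2$. The circular open set $\OO_{\Delta^{-1}(W)}$ is the \emph{Cassini shell} $r_1^2<\|\Delta_y(x)\|<r_2^2$ in the first case and the \emph{Cassini ball} $\|\Delta_y(x)\|<r_2^2$ in the second. Put $z^*:=2\alpha-z$, so that the fibres of $\Delta$ are the sets $\{z,z^*\}$.

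\begin{lemma}\label{lem:fold}
For every holomorphic stem function $F$ on $\Delta^{-1}(W)$, there are holomorphic stem functions $U,V$ on $W$ such that
\begin{equation}\label{eq:fold}
F(z)=zU(\Delta(z))+V(\Delta(z)).
\end{equation}
For $t=\Delta(z)\neq\beta^2$, they are given by
\begin{equation}\label{eq:UV}
U(t)=\frac{F(z)-F(z^*)}{z-z^*},\qquad V(t)=\frac{zF(z^*)-z^*F(z)}{z-z^*}.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand sides in~\eqref{eq:UV} are symmetric in $z$ and $z^*$, so they define functions on $W\setminus\{\beta^2\}$, and these satisfy~\eqref{eq:fold}. They are holomorphic because $z=\alpha+\sqrt{t-\beta^2}$ can locally be chosen holomorphic in $t$. Replacing $z$ with $\bar z$ shows that they are stem functions. If $\beta^2\in W$, then $U(t)\to F'(\alpha)$ and $V(t)\to F(\alpha)-\alpha F'(\alpha)$ as $t\to\beta^2$. By (R), both functions extend holomorphically to $\beta^2$, and the identities persist by continuity.
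\end{proof}

\begin{theorem}\label{thm:expansion}
Let $f$ be slice regular on the Cassini shell or ball $\OO_{\Delta^{-1}(W)}$. There are unique $u_n,v_n\in A$ such that
\begin{equation}\label{eq:spherical}
f(x)=\sum_n\Delta_y(x)^n(xu_n+v_n)
\end{equation}
at each of its points, where $n$ runs over $\zz$ for a shell and over $\nn$ for a ball. They are the Laurent coefficients of $U$ and $V$ about $0$. On each compact subset, the supremum norms of the terms are summable.
\end{theorem}

\begin{proof}
By (L), $U(t)=\sum_nt^nu_n$ and $V(t)=\sum_nt^nv_n$ on $W$, with $u_n,v_n\in A$. Substitute in~\eqref{eq:fold} and apply $\phi_I$. By~\eqref{eq:linear}, this gives~\eqref{eq:spherical} at $x=\phi_I(z)$. On a compact set, the norm of the $n$th term is at most a fixed multiple of $|\Delta(z)|^n(\|u_n\|+\|v_n\|)$, so (L) gives summability.

Conversely, suppose that~\eqref{eq:spherical} holds with coefficients $u'_n,v'_n\in A$. Then~\eqref{eq:recover} gives $F(z)=\sum_n\Delta(z)^n(zu'_n+v'_n)$, and~\eqref{eq:UV} gives $U(t)=\sum_nt^nu'_n$ and $V(t)=\sum_nt^nv'_n$ for $t\in W\setminus\{\beta^2\}$. Hence $u'_n=u_n$ and $v'_n=v_n$.
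\end{proof}

We return to the setting of Section~\ref{sec:types}. Since $\Delta(z)=(z-\zeta)(z-\bar\zeta)$, the domain $\widetilde D\setminus\{\zeta,\bar\zeta\}$ of $F$ contains $\Delta^{-1}(W)$ for a small punctured disc $W$ about $0$. So $U,V$ and $u_n,v_n$ are defined, and by~\eqref{eq:UV} the coefficients do not depend on the radius of $W$.

\begin{definition}
The \emph{spherical order} $\ord_f(\s_y)$ is $2k$, where $k\in\nn$ is least such that $u_n=v_n=0$ for all $n<-k$. It is $+\infty$ if there is no such $k$.
\end{definition}

\begin{remark}
This agrees with~\cite[Theorem~7.2 and Definition~9.2]{GPS}. Put $c_{2n}:=yu_n+v_n$ and $c_{2n+1}:=u_n$. The $n$th term of~\eqref{eq:spherical} becomes $\Delta_y(x)^n\big(c_{2n}+(x-y)c_{2n+1}\big)$, which is the form used there. On $\cc_J$ we get $f=\sum_\ell\stx_\ell\,c_\ell$, with $\stx_{2n}:=\Delta_y^n$ and $\stx_{2n+1}:=\Delta_y^n\,(x-y)$. The rational function $\stx_\ell/\stx_{m+1}$ has no poles outside $\{y,y^c\}$. It is a polynomial if $\ell>m$, it is $(x-y)^{-1}$ or $(x-y^c)^{-1}$ if $\ell=m$, and it is $O(|x|^{-2})$ at infinity if $\ell<m$. Termwise integration over the boundary $\gamma$ of $\{x\in\cc_J\,|\,\|\Delta_y(x)\|<r^2\}$, for $r_1<r<r_2$, therefore gives $c_m=(2\pi J)^{-1}\int_\gamma dx\,\stx_{m+1}(x)^{-1}f(x)$. This is the formula that defines the coefficients in~\cite{GPS}.
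\end{remark}


\section{Relation between the two orders}\label{sec:relation}

In this section $y\notin\rr$. Let $w\in\s_y\cap\cc_I$ and $k\in\nn$. On $\OO_I$, the functions $\Delta_y^kf$ and $(x-w)^kf(x)$ differ by the scalar factor $(x-w^c)^k$, which does not vanish at $w$. So (R) gives
\begin{equation}\label{eq:point}
\ord_f(w)\leq k\iff\Delta_y^kf\text{ is bounded near $w$ in }\OO_I,
\end{equation}
and, when these conditions hold,
\begin{equation}\label{eq:limit}
\lim_{\OO_I\ni x\to w}\Delta_y(x)^kf(x)=(w-w^c)^k\,a_{-k}(w).
\end{equation}

\begin{proposition}\label{prop:key}
For each $k\in\nn$ and each $w\in\s_y$, the following are equivalent.
\begin{itemize}
\item[(i)] $\ord_f(\s_y)\leq2k$.
\item[(ii)] $\Delta_y^kf$ extends to an element of $\sr(\tO)$.
\item[(iii)] $\Delta_y^kf$ is bounded on $N\setminus\s_y$ for some neighborhood $N$ of $\s_y$ in $\tO$.
\item[(iv)] $\ord_f(w)\leq k$ and $\ord_f(w^c)\leq k$.
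\end{itemize}
In particular,
\begin{equation}\label{eq:max}
\ord_f(\s_y)=2\max\{\ord_f(w),\ord_f(w^c)\}\qquad\text{for every }w\in\s_y.
\end{equation}
\end{proposition}

\begin{proof}
(i)$\,\Rightarrow\,$(ii). The functions $t^kU(t)$ and $t^kV(t)$ extend holomorphically to $0$. By~\eqref{eq:fold}, $\Delta^kF$ extends holomorphically to $\widetilde D$, and the extension is a stem function by continuity.

(ii)$\,\Rightarrow\,$(iii). The extension is continuous and $\s_y$ is compact.

(iii)$\,\Rightarrow\,$(iv). Apply~\eqref{eq:point} at $w$ and at $w^c$.

(iv)$\,\Rightarrow\,$(i). By~\eqref{eq:point}, $\Delta_y^kf$ is bounded near $w$ and $w^c$ in their slice. By~\eqref{eq:recover}, its stem function $\Delta^kF$ is bounded near $\zeta$ and $\bar\zeta$. Multiply~\eqref{eq:UV} by $t^k=\Delta(z)^k=\Delta(z^*)^k$ and let $t\to0$. The pair $\{z,z^*\}$ tends to $\{\zeta,\bar\zeta\}$, so the numerators stay bounded, while $|z-z^*|\to2|\beta|>0$. Hence $t^kU(t)$ and $t^kV(t)$ are bounded near $0$, and (R) gives $u_n=v_n=0$ for $n<-k$.
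\end{proof}


\section{Classification of singularities}\label{sec:classification}

We can now prove~\cite[Theorem~9.4]{GPS}. The conditions are labeled as they are there.

\begin{theorem}\label{thm:main}
Let $\tO\subseteq Q_A$ be circular and open, let $y\in\tO_J\setminus\rr$, let $\OO=\tO\setminus\s_y$ and let $f\in\sr(\OO)$. Exactly one of the assertions 1, 2, 3 is true, and each is equivalent to every condition listed under it.
\begin{enumerate}
\item All points of $\s_y$ are removable.
 \begin{itemize}
 \item[1a.] $\ord_f(\s_y)=0$.
 \item[1b.] $\ord_f(y)=\ord_f(y^c)=0$.
 \item[1c.] $f$ is bounded on $N\setminus\{y,y^c\}$ for some neighborhood $N$ of $\{y,y^c\}$ in $\tO_J$.
 \item[1d.] $f$ is bounded on $N\setminus\s_y$ for some neighborhood $N$ of $\s_y$ in $\tO$.
 \end{itemize}
\item All points of $\s_y$ are poles, and none is removable.
 \begin{itemize}
 \item[2a.] $0<\ord_f(\s_y)<+\infty$.
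 \item[2b.] The orders at $y$ and $y^c$ are both finite and not both zero.
 \item[2c.] For some $k\geq1$, the function $(x-y)^k(x-y^c)^kf(x)$ on $\OO_J$ has a continuous extension $g_J$ to $\tO_J$ that is nonzero at $y$ or at $y^c$.
 \item[2d.] For some $k\geq1$, the function $\Delta_y^kf$ has an extension $g\in\sr(\tO)$ that is nonzero at some point of $\s_y$.
 \end{itemize}
\item Each plane $\cc_I$, $I\in\s_A$, contains an essential singularity of $f$ that lies on $\s_y$.
 \begin{itemize}
 \item[3a.] $\ord_f(\s_y)=+\infty$.
 \item[3b.] At least one of the orders at $y$ and $y^c$ is infinite.
 \item[3c.] There is $w\in\{y,y^c\}$ such that $(x-w)^kf(x)$ is unbounded on $N\setminus\{w\}$ for every $k\in\nn$ and every neighborhood $N$ of $w$ in $\tO_J\setminus\{w^c\}$.
 \item[3d.] $\Delta_y^kf$ is unbounded on $N\setminus\s_y$ for every $k\in\nn$ and every neighborhood $N$ of $\s_y$ in $\tO$.
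 \end{itemize}
\end{enumerate}
In case 2, the exponent in 2c and 2d satisfies $2k=\ord_f(\s_y)$, and $g_J$ is the restriction of $g$. At a point $w\in\s_y$ with $g(w)\neq0$, we have $\ord_f(w)=k$ and $\lim_{\OO\ni x\to w}\|f(x)\|=+\infty$. At a point $w\in\s_y$ with $g(w)=0$, we have $\ord_f(w)<k$.
\end{theorem}

\begin{proof}
Exactly one of {\it 1a}, {\it 2a}, {\it 3a} holds. By~\eqref{eq:max}, they are equivalent to {\it 1b}, {\it 2b}, {\it 3b}, respectively.
\begin{itemize}
\item For $k=0$, conditions (i), (ii), (iii) of Proposition~\ref{prop:key} are {\it 1a}, {\it 1}, {\it 1d}. By~\eqref{eq:point}, {\it 1c} is equivalent to {\it 1b}.

\item By~\eqref{eq:max}, {\it 3} is equivalent to {\it 3a}. By (R), {\it 3c} is equivalent to {\it 3b}. Condition {\it 3d} says that (iii) fails for all $k$, and {\it 3a} says that (i) does, so they are equivalent.

\item By~\eqref{eq:max}, all points of $\s_y$ are poles exactly when $\ord_f(\s_y)<+\infty$. By the first item, none is removable exactly when $\ord_f(\s_y)>0$. So {\it 2} is equivalent to {\it 2a}.

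Fix $k\geq1$. If a continuous extension $g_J$ exists, then~\eqref{eq:point} gives (iv) at $y$. So by Proposition~\ref{prop:key}, the existence of either extension $g_J$ or $g$ is equivalent to $\ord_f(\s_y)\leq2k$, and then $g_J$ is the restriction of $g$. In this situation all $w\in\s_y$ have order at most $k$, and~\eqref{eq:limit} shows that
\[
g(w)\neq0\iff\ord_f(w)=k.
\]
In view of~\eqref{eq:max}, each of the nonvanishing requirements in {\it 2c} and {\it 2d} therefore says that $\ord_f(\s_y)=2k$. Hence {\it 2c} and {\it 2d} are equivalent to {\it 2a}, and the final claims about orders follow.

Lastly, $\|g(x)\|\leq C\|\Delta_y(x)\|^k\|f(x)\|$ on $\OO$. As $x\to w\in\s_y$, we have $g(x)\to g(w)$ and $\Delta_y(x)\to0$. Thus $\|f(x)\|\to+\infty$ whenever $g(w)\neq0$.\qedhere
\end{itemize}
\end{proof}

\begin{example}
Consider $f(x)=(x^2+1)^{-1}(x-J)$ near $\s_J=\s_A$, as in~\cite[Example~5.2]{GPS}. Here $U(t)=t^{-1}$ and $V(t)=-t^{-1}J$, so the spherical order is $2$ and $g(x)=x-J$. The order is $1$ at every point of $\s_A$ other than $J$, while $J$ is a pole of order $0$ that is not removable.
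\end{example}

At a real point no change of variable is needed, and we recover~\cite[Theorem~9.5]{GPS}.

\begin{theorem}
Let $\tO\subseteq Q_A$ be circular and open, let $y\in\tO\cap\rr$, let $\OO=\tO\setminus\{y\}$ and let $f\in\sr(\OO)$. Exactly one of the following cases occurs, and the three conditions in each case are equivalent.
\begin{enumerate}
\item $y$ is removable; $\ord_f(y)=0$; $f$ is bounded near $y$.
\item $y$ is a pole that is not removable; $0<\ord_f(y)<+\infty$; for some $k\geq1$, the function $(x-y)^kf(x)$ has an extension $g\in\sr(\tO)$ with $g(y)\neq0$.
\item $y$ is essential; $\ord_f(y)=+\infty$; there is no $k\in\nn$ for which $(x-y)^kf(x)$ is bounded near $y$.
\end{enumerate}
In case 2, $k=\ord_f(y)$ and $\lim_{\OO\ni x\to y}\|f(x)\|=+\infty$.
\end{theorem}

\begin{proof}
Recall that the $a_n(y)$ are the Laurent coefficients of $F$ at $y$. If $\ord_f(y)\leq k$, then $(z-y)^kF(z)$ extends to a holomorphic stem function on $\widetilde D$. Hence $(x-y)^kf(x)$ extends to some $g\in\sr(\tO)$, with $g(y)=a_{-k}(y)$. If such an extension exists, then $(x-y)^kf(x)$ is bounded near $y$. This in turn implies $\ord_f(y)\leq k$, by (R) on one slice. So these three properties are equivalent for each $k\in\nn$, which settles cases {\it 1} and {\it 3}. For $k\geq1$, we have $g(y)\neq0$ exactly when $\ord_f(y)=k$, which settles case {\it 2}. The limit follows from $\|g(x)\|\leq C\|x-y\|^k\|f(x)\|$.
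\end{proof}


\end{document}
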